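# A short counting proof that every admissible entropy spectrum is realized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Lin and Tian characterized the entropy spectra of continuous vector-valued potentials on a transitive shift of finite type. We give a short elementary proof of their realization theorem. The potential is a series of locally constant functions, built by one induction from a compactness lemma and a word count. The proof also covers transitive sofic shifts and $\beta$-shifts in every dimension. It shows that every level set, other than the one at the maximum, contains a subshift of the prescribed entropy.

## 1. Introduction

Let $(X,\sigma)$ be a two-sided subshift over a finite alphabet $\mathcal A$, with topological entropy $H>0$. For $\Phi\in C(X,\mathbb R^m)$ put
$$
A_N\Phi=\frac1N\sum_{i=0}^{N-1}\Phi\circ\sigma^i,\qquad
L(\Phi,\alpha)=\{x: A_N\Phi(x)\to\alpha\},\qquad
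R(\Phi)=\{\alpha: L(\Phi,\alpha)\neq\emptyset\}.
$$
We write $\operatorname{ent}E$ for Bowen's topological entropy of a set $E\subset X$. Two potentials are *cohomologous* if their difference is $u-u\circ\sigma+c$, with $u$ continuous and $c$ constant.

Let $K\subset\mathbb R^m$ be nonempty, compact and convex. Call $h:K\to[0,H]$ *admissible* if it is concave, upper semicontinuous, and equal to $H$ at exactly one point $\alpha_*$.

### Previous results

Kucherenko and Wolf [KW] realized every compact convex set as a rotation set on a shift of finite type (SFT). Kucherenko and Quas [KQ] realized prescribed pressure functions on orthants $(a,\infty)^m$, $a>0$, on a suitable full shift. The full realization problem was solved by the main theorem of [HLT].

**Theorem (Hou–Lin–Tian).** *Let $X$ be a transitive SFT of entropy $H>0$, and let $h:K\to[0,H]$ be admissible. For every $N$ there are $N$ pairwise non-cohomologous $\Phi\in C(X,\mathbb R^m)$ with $R(\Phi)=K$ and $\operatorname{ent}L(\Phi,\alpha)=h(\alpha)$ for all $\alpha\in K$.*

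Theirs is the only proof I know of. It has three parts.

1. It builds disjoint SFTs whose invariant measures converge to the measure of maximal entropy. This uses the thermodynamic formalism of Lipschitz potentials, the Shannon–McMillan–Breiman theorem and Marcus's approximation theorem for sofic shifts.
2. It embeds the region under the graph of $h$ into the ergodic measures of these SFTs. This uses the Downarowicz–Serafin realization theorem, Krieger's embedding theorem and a lemma of Avila, Crovisier and Wilkinson.
3. It obtains $\Phi$ from Choquet theory and Lazar's selection theorem, and computes the spectrum by the conditional variational principle of Pfister and Sullivan.

### What is new

The contribution of this paper is a much shorter proof that uses none of these tools. Its only structural assumption on $X$ is the following.

A *code* is a nonempty set $B$ of words of a common length $\ell$, all of whose bi-infinite concatenations lie in $X$. These concatenations and their shifts form the *block subshift* $\langle B\rangle$. We assume:

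$(*)$ $\quad X$ contains block subshifts of entropy arbitrarily close to $H$.

Every transitive SFT satisfies $(*)$, by the pigeonhole principle (Section 2).

**Theorem 1.** *Let $X$ be a subshift of entropy $H>0$ satisfying $(*)$, and let $h:K\to[0,H]$ be admissible. There are continuum many pairwise non-cohomologous $\Phi\in C(X,\mathbb R^m)$ such that:*

*(i) $R(\Phi)=K$, and $\operatorname{ent}L(\Phi,\alpha)=h(\alpha)$ for every $\alpha\in K$;*

*(ii) for every $\alpha\in K\setminus\{\alpha_*\}$, the set $L(\Phi,\alpha)$ contains a subshift of entropy $h(\alpha)$.*

This contains the theorem of Hou, Lin and Tian. Conclusion (ii) does not appear in [HLT], and sofic shifts and $\beta$-shifts are treated there only for $m=1$. Section 6 deduces their whole-space pressure theorem. We do not treat their results on non-symbolic systems or on stability of the spectrum.

### The idea, and credits

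We label the words of length $n$ by points of $K$, so that each label $a$ in use is carried by about $e^{nh(a)}$ words. A much longer word gets the average of the labels of its subwords, rounded slightly uphill for $h$. The gain in $h$ cancels the previous counting error. We then install a finer set of labels on small disjoint subshifts. The changes of label are summable, and their sum is $\Phi$.

Assigning constant values to disjoint subshifts of prescribed entropy is the starting point of [KQ]. Nested codes go back at least to Grillenberger [G]. The splitting into residue classes in Lemma 3 is familiar from Misiurewicz's proof of the variational principle (see [W]). Summing corrections modulo coboundaries is the completeness argument used by Cuneo [C]. Two observations are also used in [HLT]: moving towards $\alpha_*$ strictly increases $h$, and the average on a zero-entropy orbit can distinguish cohomology classes. No result of [KQ], [G], [C] or [HLT] is assumed.

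## 2. Notation and standard facts

Subshifts are nonempty. Let $\mathcal L_n(Y)$ be the set of words of length $n$ occurring in a subshift $Y$, and let $\mathcal L_n=\mathcal L_n(X)$. Write $x|_n=x_0\cdots x_{n-1}$ and $[w]=\{x\in X:x|_{|w|}=w\}$.

Bowen's entropy $\operatorname{ent}E$ is the infimum of the $s>0$ for which $E$ has countable covers by cylinders $[w_i]$ with $\sum_i e^{-s|w_i|}$ arbitrarily small. (Fixing a bounded number of further coordinates changes these sums by a bounded factor, so forward cylinders suffice.) We use Birkhoff's ergodic theorem and three classical facts.

- **(E1)** For a subshift $Y$, $\operatorname{ent}Y=\lim_n\frac1n\log|\mathcal L_n(Y)|=\inf_n\frac1n\log|\mathcal L_n(Y)|$. See [B] and [LM, Ch. 4].
- **(E2)** If $\mu$ is an invariant probability measure and $\mu(E)=1$, then $\operatorname{ent}E$ is at least the metric entropy $\operatorname{ent}\mu$. See [B, Thm. 1].
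- **(E3)** Every subshift has an ergodic measure of maximal entropy. See [W, Ch. 8].

In the proof of Theorem 1, measures are needed only for the single level $\alpha_*$.

If $B$ is a code with word length $\ell$, then $|B|^k\le|\mathcal L_{k\ell}(\langle B\rangle)|\le\ell|B|^{k+1}$. Hence
$$
\operatorname{ent}\langle B\rangle=\tfrac1\ell\log|B|.
$$
Let $B^k$ be the set of concatenations of $k$ words of $B$. Every nonempty $B'\subset B^k$ is a code, and $\langle B'\rangle\subset\langle B\rangle$.

**Verification of $(*)$.** A transitive SFT or transitive sofic shift is the set of label sequences of bi-infinite paths in a finite strongly connected labelled graph. Say the graph has $v$ vertices. At least $|\mathcal L_n|/v^2\ge e^{nH}/v^2$ words of length $n$ label paths with the same initial vertex and the same terminal vertex. Append to each of them the label of one fixed return path, of length less than $v$. The result is a code, and its entropy tends to $H$ as $n\to\infty$.

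The $\beta$-shift has entropy $\log\beta$ and contains the $\beta'$-shift for $1<\beta'<\beta$. The latter is a transitive SFT for a dense set of $\beta'$ [P]. So $\beta$-shifts satisfy $(*)$ too.

**Normalization.** In Sections 3–5 we translate and rescale so that $\alpha_*=0$ and $|\alpha|\le1$ for all $\alpha\in K$.

## 3. Two lemmas

**Lemma 2 (rounding uphill).** *For every $\eta>0$ there are $\varepsilon\in(0,\eta]$, a finite set $F\subset K\setminus\{0\}$ and a map $\rho:K\to F\cup\{0\}$ such that, for all $\alpha\in K$,*
$$
|\rho(\alpha)-\alpha|\le\eta,\qquad\text{and}\qquad h(\rho(\alpha))\ge h(\alpha)+\varepsilon\ \text{ unless }\ \rho(\alpha)=0 .
$$

*Proof.* For $a\in K\setminus\{0\}$ and $\delta>0$, the set
$$
U(a,\delta)=\{\alpha\in K:|\alpha-a|<\eta,\ h(\alpha)<h(a)-\delta\}
$$
is open in $K$, by upper semicontinuity. If $\alpha\ne0$ and $0<t<1$, then
$$
h((1-t)\alpha)\ge(1-t)h(\alpha)+tH>h(\alpha).
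$$
So these sets cover the compact set $\{\alpha\in K:|\alpha|\ge\eta\}$. Take a finite subcover $U(a_i,\delta_i)$. Let $F$ be the set of the $a_i$, and let $\varepsilon$ be the least of $\eta$ and the $\delta_i$. Put $\rho(\alpha)=0$ if $|\alpha|<\eta$. Otherwise put $\rho(\alpha)=a_i$ for some $i$ with $\alpha\in U(a_i,\delta_i)$. ∎

A *labelling* is a map $\phi:\mathcal L_n\to K$. Its *weight* is
$$
Z(\phi)=\sum_{w\in\mathcal L_n}e^{-nh(\phi(w))}.
$$
For $N\ge n$, the *windows* of a word $W\in\mathcal L_N$ are its consecutive subwords $w_0,\dots,w_{N-n}$ of length $n$. Its average label is
$$
\bar\phi(W)=\frac1{N-n+1}\sum_{i=0}^{N-n}\phi(w_i)\in K.
$$
We also regard $\phi$ as the locally constant function $x\mapsto\phi(x|_n)$ on $X$. Thus $\bar\phi(x|_N)=A_{N-n+1}\phi(x)$.

**Lemma 3 (counting).** *Let $\varepsilon>0$, and let $\phi:\mathcal L_n\to K$ satisfy $Z(\phi)<e^{n\varepsilon}$. Then, for all large $N$ and all real $r$,*
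$$
\#\{W\in\mathcal L_N: h(\bar\phi(W))\le r\}\le e^{N(r+\varepsilon)}.
$$

*Proof.* Let $N\ge 2n$. Since $h$ is concave and nonnegative, $Nh(\bar\phi(W))\ge\sum_i h(\phi(w_i))$. Some residue class of indices modulo $n$ contributes at most a fraction $1/n$ of this sum. Therefore
$$
e^{-Nh(\bar\phi(W))}\le\sum_{s=0}^{n-1}\ \prod_{i\equiv s\ (\mathrm{mod}\ n)}e^{-nh(\phi(w_i))}.
$$
The windows in one class are disjoint, number at most $N/n$, and cover all but at most $2n$ letters of $W$. Summing over $W$ gives
$$
\sum_{W\in\mathcal L_N}e^{-Nh(\bar\phi(W))}\le n|\mathcal A|^{2n}\max\{1,Z(\phi)\}^{N/n}.
$$
The right side is at most $e^{N\varepsilon}$ for large $N$. Each word being counted contributes at least $e^{-Nr}$ to the left side. ∎

## 4. The construction

For $j\ge1$, let $\varepsilon_j,F_j,\rho_j$ be given by Lemma 2 with $\eta=2^{-j}$. Put $\varepsilon_0=1$, $F_0=\emptyset$ and $\rho_0\equiv0$; these satisfy the conclusion of Lemma 2 with $\eta=1$.

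Fix a periodic orbit $O\subset X$, which exists by $(*)$, and a point $p\in K$. They serve only to produce non-cohomologous potentials.

**Proposition 4.** *There are integers $n_0<n_1<\cdots$, labellings $\phi_j:\mathcal L_{n_j}\to K$, and block subshifts $Y_j(a)$ for $a\in F_j$, such that for all $j\geq 0$:*

*(a) $Z(\phi_j)<e^{n_j\varepsilon_j}$.*

*(b) $\phi_j=p$ on $O$. For $a\in F_j$, we have $\phi_j=a$ on $Y_j(a)$ and $\operatorname{ent}Y_j(a)\ge h(a)$.*

*(c) $Y_{j+1}(b)\subset Y_j(\rho_j(b))$ whenever $b\in F_{j+1}$ and $\rho_j(b)\ne0$.*

*(d) $|\phi_{j+1}(W)-\bar\phi_j(W)|\le3\cdot2^{-j}$ for every $W\in\mathcal L_{n_{j+1}}$.*

*Proof.* Let $\phi_0$ be $p$ on $\mathcal L_{n_0}(O)$ and $0$ elsewhere. For large $n_0$,
$$
Z(\phi_0)\le|O|+|\mathcal L_{n_0}|e^{-n_0H}<e^{n_0}.
$$

Suppose stage $j$ is complete. We drop the index $j$, mark the objects of stage $j+1$ with primes, and put $\eta=2^{-j}$.

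If $\rho(\bar\phi(W))=a\in F$, then $h(\bar\phi(W))\le h(a)-\varepsilon$. So (a) and Lemma 3 give, for all large $N$,
$$
\#\{W\in\mathcal L_N:\rho(\bar\phi(W))=a\}\le e^{Nh(a)}\qquad(a\in F).\tag{1}
$$

Choose $0<\gamma<\min\{\varepsilon,\varepsilon'\}$ such that $h(a)+\gamma<H$ for all $a\in F\cup F'$. By $(*)$, choose an auxiliary block subshift $Y(0)$ whose entropy exceeds all these numbers $h(a)+\gamma$. Then
$$
\operatorname{ent}Y(\rho(b))>h(b)+\gamma\qquad(b\in F').\tag{2}
$$
For $\rho(b)=0$ this is the choice of $Y(0)$. Otherwise $\operatorname{ent}Y(\rho(b))\ge h(\rho(b))\ge h(b)+\varepsilon$.

**Step 1: the subshifts.** We choose block subshifts $Y'(b)\subset Y(\rho(b))$ for $b\in F'$, disjoint from each other and from $O$, such that
$$
h(b)\le\operatorname{ent}Y'(b)<h(b)+\gamma,\tag{3}
$$
$$
|\bar\phi(W)-b|\le3\eta\quad\text{for all sufficiently long words }W\text{ of }Y'(b).\tag{4}
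$$

Treat the points $b\in F'$ in order of nondecreasing $h(b)$. Let $U$ be the union of $O$ and the subshifts already chosen in this step. By (3) and the ordering, $\operatorname{ent}U<h(b)+\gamma$.

Write $Y(\rho(b))=\langle B\rangle$, with word length $\ell$, and let $M=k\ell$. The set $B^k$ has $e^{M\operatorname{ent}Y(\rho(b))}$ elements. Discard from it:

- the words that occur in $U$;
- if $\rho(b)=0$, also the words $V$ with $\rho(\bar\phi(V))\ne0$.

As $k\to\infty$, the first group has size $o(|B^k|)$ by (2). So does the second, by (1) and the choice of $Y(0)$. Also $e^{Mh(b)}=o(|B^k|)$ by (2). Hence, for large $k$, we can select a set $B'$ of exactly $\lceil e^{Mh(b)}\rceil$ remaining words. Take $k$ so large that also $(\log 2)/M<\gamma$ and $M\ge n/\eta$, and put $Y'(b)=\langle B'\rangle$.

Then (3) holds. Every point of $Y'(b)$ contains a word that does not occur in $U$, so $Y'(b)\cap U=\emptyset$.

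To check (4), let $W$ be a long word of $Y'(b)$. If $\rho(b)\ne0$, then $\bar\phi(W)=\rho(b)$ by (b), and (4) follows.

If $\rho(b)=0$, then $|b|\le\eta$, and $|\bar\phi(V)|\le\eta$ for every $V\in B'$. View $W$ as part of a concatenation of blocks from $B'$. The windows that lie inside complete blocks of $W$ have an average label of norm at most $\eta$. The proportion of other windows tends to $(n-1)/M<\eta$, uniformly as $|W|\to\infty$, and their labels have norm at most $1$. So $|\bar\phi(W)|\le2\eta$ for long $W$, which gives (4).

**Step 2: the labels.** By compactness, disjoint subshifts have no long words in common. So for large $N=n'$ we can define $\phi'$ on $\mathcal L_N$ by
$$
\phi'(W)=\begin{cases}
p&\text{if }W\in\mathcal L_N(O),\\
b&\text{if }W\in\mathcal L_N(Y'(b)),\ b\in F',\\
\rho(\bar\phi(W))&\text{otherwise.}
\end{cases}
$$
Properties (b) and (c) hold by Step 1. In the three cases, $|\phi'(W)-\bar\phi(W)|$ is at most $0$, $3\eta$ and $\eta$ respectively. This is (d).

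It remains to bound $Z(\phi')$ for large $N$. The first case contributes at most $|O|$. In the second case each $b$ contributes at most $e^{N\gamma}$, by (3). In the third case each label $a\in F$ contributes at most $1$, by (1), and the label $0$ contributes at most $|\mathcal L_N|e^{-NH}\le e^{N\gamma}$. Since $\gamma<\varepsilon'$,
$$
Z(\phi')\le|O|+|F|+(|F'|+1)e^{N\gamma}<e^{N\varepsilon'}
$$
for large $N$. This is (a). ∎

## 5. Proof of Theorem 1

Put $k_i=n_{i+1}-n_i+1$ and define
$$
\Phi=\phi_0+\sum_{i\ge0}\bigl(\phi_{i+1}-A_{k_i}\phi_i\bigr).
$$
By (d), the $i$-th term of the series has sup norm at most $3\cdot2^{-i}$. So $\Phi$ is continuous. By (b), $\Phi=p$ on $O$.

For each $j$,
$$
\Phi-\phi_j=\sum_{i<j}(\phi_i-A_{k_i}\phi_i)+\sum_{i\ge j}(\phi_{i+1}-A_{k_i}\phi_i).
$$
The first sum is a finite linear combination of functions $f-f\circ\sigma^q$, so its Birkhoff averages tend to $0$ uniformly. The second sum has norm at most $6\cdot2^{-j}$. Also $A_N\phi_j(x)-\bar\phi_j(x|_N)\to0$ uniformly in $x$. Hence, for each $j$ and all large $N$,
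$$
|A_N\Phi(x)-\bar\phi_j(x|_N)|\le7\cdot2^{-j}\qquad\text{for all }x\in X.\tag{5}
$$
Each $\bar\phi_j$ takes values in the closed set $K$, so (5) gives $R(\Phi)\subset K$.

**Upper bound.** Let $\alpha\in K$ and $r>h(\alpha)$. By upper semicontinuity, for all large $j$ we have $h\le r$ at every point of $K$ within $8\cdot2^{-j}$ of $\alpha$. Fix such a $j$.

By (5), each $x\in L(\Phi,\alpha)$ satisfies $h(\bar\phi_j(x|_N))\le r$ for all large $N$. So, for any large $N_0$, the cylinders $[W]$ with $|W|\ge N_0$ and $h(\bar\phi_j(W))\le r$ cover $L(\Phi,\alpha)$. If $s>r+\varepsilon_j$, then (a) and Lemma 3 show that this cover satisfies
$$
\sum_W e^{-s|W|}\le\sum_{N\ge N_0}e^{N(r+\varepsilon_j-s)}\longrightarrow0\qquad(N_0\to\infty).
$$
Thus $\operatorname{ent}L(\Phi,\alpha)\le r+\varepsilon_j$. Letting $j\to\infty$ and then $r\downarrow h(\alpha)$ gives
$$
\operatorname{ent}L(\Phi,\alpha)\le h(\alpha).\tag{6}
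$$

**Lower bound for $\alpha\in K\setminus\{0\}$.** For those $j$ with $2^{1-j}<|\alpha|$, put
$$
S_j=\bigcup\{Y_j(a):a\in F_j,\ |a-\alpha|\le2^{1-j}\}.
$$
The point $a=\rho_j(\alpha)$ is within $2^{-j}$ of $\alpha$, so it is nonzero and appears in this finite union. Hence $S_j$ is a subshift, and $\operatorname{ent}S_j\ge h(\rho_j(\alpha))\ge h(\alpha)$.

If $b\in F_{j+1}$ and $|b-\alpha|\le2^{-j}$, then $|\rho_j(b)-\alpha|\le2^{1-j}$. In particular $\rho_j(b)\ne0$. So (c) gives $S_{j+1}\subset S_j$.

Let $S=\bigcap_jS_j$. By compactness, $S$ is a subshift, and for each $N$ we have $\mathcal L_N(S)=\mathcal L_N(S_j)$ once $j$ is large. By (E1), $|\mathcal L_N(S)|\ge e^{Nh(\alpha)}$ for all $N$. So $\operatorname{ent}S\ge h(\alpha)$.

For $x\in S$, property (b) gives $|\bar\phi_j(x|_N)-\alpha|\le2^{1-j}$ for all these $j$ and all $N\ge n_j$. By (5), $S\subset L(\Phi,\alpha)$. Together with (6), this shows that $\alpha\in R(\Phi)$ and
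$$
\operatorname{ent}S=\operatorname{ent}L(\Phi,\alpha)=h(\alpha).
$$

**Lower bound for $\alpha=0$.** By (E3), let $\mu$ be an ergodic measure on $X$ of entropy $H$. Put $a=\int\Phi\,d\mu$. Birkhoff's theorem gives $\mu(L(\Phi,a))=1$, so $a\in R(\Phi)\subset K$. By (E2) and (6),
$$
H\le\operatorname{ent}L(\Phi,a)\le h(a).
$$
Hence $a=0$, and $L(\Phi,0)$ is nonempty and has entropy $H$. This completes the proof of (i) and (ii).

**Non-cohomologous realizations.** Keep $O$ fixed, and let $\Phi_p$ be the potential constructed from $p\in K$. Suppose that $\Phi_p-\Phi_q=u-u\circ\sigma+c$. Comparing rotation sets gives $K=K+c$, so $c=0$. Averaging over $O$ then gives $p=q$. If $K$ is not a single point, it has continuum many points, and the theorem is proved.

**The case $K=\{0\}$.** This case is set aside in [HLT], and we include it for completeness. We claim that the space $\mathcal B=\{u-u\circ\sigma:u\in C(X)\}$ is not closed in $C(X)$. Otherwise the open mapping theorem would give a constant $C$ with $n\|A_ng\|_\infty\le C\|g\|_\infty$ for all $g\in\mathcal B$ and all $n$.

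Since $X$ is infinite, for each $n$ there is a point $x$ with $x,\sigma x,\dots,\sigma^{2n-1}x$ distinct. Take a continuous $f:X\to[0,1]$ equal to $1$ on the first $n$ of these points and to $0$ on the others. Then $g=f-f\circ\sigma^n$ lies in $\mathcal B$, and $\|g\|_\infty=A_ng(x)=1$. For $n>C$ this is a contradiction.

So there is $g\in\overline{\mathcal B}\setminus\mathcal B$, and its Birkhoff averages tend uniformly to $0$. The potentials $(tg,0,\dots,0)$, $t\in\mathbb R$, satisfy (i) and are pairwise non-cohomologous. Conclusion (ii) is vacuous. ∎

## 6. Pressure functions

We deduce the whole-space pressure theorem of [HLT], which settles a question of [KQ], for all subshifts satisfying $(*)$. As in [HLT], the deduction is by convex duality. We use the variational principle $P(\psi)=\sup_\mu(\operatorname{ent}\mu+\int\psi\,d\mu)$, where $\mu$ ranges over the ergodic measures [W, Ch. 9].

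**Corollary 5.** *Let $X$ be as in Theorem 1. Let $G:\mathbb R^m\to\mathbb R$ be convex and differentiable at $0$, with $G(0)=H$. Suppose that every supporting hyperplane of $G$ has nonnegative vertical intercept. Then there are continuum many pairwise non-cohomologous $\Phi\in C(X,\mathbb R^m)$ with $P(t\cdot\Phi)=G(t)$ for all $t\in\mathbb R^m$.*

*Proof.* Put $h(\alpha)=\inf_t(G(t)-t\cdot\alpha)$ and $K=\{\alpha:h(\alpha)\ge0\}$. The function $h$ is concave and upper semicontinuous, so $K$ is closed and convex. Taking $t=\pm e_i$ shows that $K$ is bounded. We have $h(\alpha)\le G(0)=H$, with equality exactly when $\alpha$ is a subgradient of $G$ at $0$, that is, when $\alpha=\nabla G(0)$. So $h|_K$ is admissible. Let $\Phi$ be any potential given by Theorem 1.

If $\mu$ is ergodic and $\alpha=\int\Phi\,d\mu$, then Birkhoff's theorem, (i) and (E2) give $\alpha\in K$ and $\operatorname{ent}\mu\le h(\alpha)$. For every $\alpha\in K$, equality is attained by an ergodic measure of maximal entropy of the subshift in (ii), or of $X$ if $\alpha=\alpha_*$. Hence
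$$
P(t\cdot\Phi)=\sup_{\alpha\in K}\bigl(h(\alpha)+t\cdot\alpha\bigr)\le G(t).
$$
If $\alpha$ is a subgradient of $G$ at $t$, then $h(\alpha)=G(t)-t\cdot\alpha$. This is the intercept of a supporting hyperplane, so $\alpha\in K$ and the supremum equals $G(t)$. ∎
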